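\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{framed}
\usepackage{hyperref}
\allowdisplaybreaks

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\T{\mathcal T}
\def\eps{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dis}{Dis}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Tail-dependence, Gaussian exceedances, and the threshold of tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0cm
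\parskip4pt
\maketitle

\begin{abstract}
Jan{\ss}en, Neblung and Stoev proved that it is NP-complete to decide whether a given matrix is a
tail-dependence matrix. We determine how much error must be tolerated before this problem becomes easy.
There is an explicit constant $\eps_*\approx0.1739$ such that distinguishing tail-dependence matrices
from matrices at entrywise distance more than $\eps$ from all of them is NP-hard for every
$\eps<\eps_*$, while for every $\eps\ge\eps_*$ it suffices to test positive semi-definiteness. The same
construction shows that it is NP-hard to distinguish $\ell_1$-embeddable metrics from metrics whose
$\ell_1$-distortion exceeds any prescribed constant. These two hardness results use the recently
announced proof of the Unique Games Conjecture, including a locality property of its reduction.

Independently of that proof, we show hardness for some fixed $\eps>0$, and we find the optimal exponent
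for relative errors: in dimension $p$ the problem is NP-hard with a tolerance factor $p^{1-\gamma}$, for
every $\gamma\in(0,1)$, and trivial with the factor $p-1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The risk of simultaneous extremes in a random vector $X=(X_i)_{1\le i\le p}$, be it a vector of insurance
claims or of river levels, is often summarized by the coefficients
\[
\lambda_{ij}=\lim_{u\uparrow1}\P[X_i>F_i^{-1}(u)\mid X_j>F_j^{-1}(u)],
\]
where the $F_i$ are the continuous marginal distribution functions. The matrices
$\Lambda=(\lambda_{ij})$ which arise in this way are called \emph{tail-dependence (TD) matrices}. They
form a polytope $\T_p$, studied in \cite{EHW,FSS,ST20}. The \emph{tail dependence realization (TDR)
problem} asks whether a given matrix $L$ belongs to $\T_p$. Jan{\ss}en, Neblung and Stoev
\cite[Section 5]{JNS} proved that it is NP-complete, as conjectured in \cite{ST20}.

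The entries of $L$ are usually estimates or expert judgements, so one would be content to know whether
$L$ is \emph{close} to $\T_p$. The reduction in \cite{JNS} is silent on this, since all entries of its
matrices are within $O(2^{-p})$ of $1$. The hardness results for the related correlation and cut
polyhedra, from \cite{Pit,AD} to the recent work \cite{CFGLL}, also concern exact membership. The closest
result with a gap that we know of is due to Chierichetti, Kumar and Mahdian \cite{CKM}. It concerns the
subclass of matrices generated by random partitions, and gives an average entrywise gap $p^{-\gamma}$ for
any $\gamma>0$, which still vanishes with the dimension.

We locate the exact tolerance at which the problem changes its complexity. Let $\Phi$ be the standard
normal distribution function, let $(G_1,G_2)$ be standard bivariate normal with correlation $\rho$, and put
\[
\Gamma_\rho(m):=\P[G_1\le\Phi^{-1}(m),\,G_2\le\Phi^{-1}(m)],\qquad m\in[0,1].
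\]
Define $\eps_*$ as the unique solution in $(0,1/2)$ of
\begin{equation}\label{e:star}
\eps_*=\max_{0\le\rho\le1}\Big(\rho-\frac{\Gamma_\rho(\eps_*)}{\eps_*}\Big).
\end{equation}
Numerically, $\eps_*\approx0.1739$, with the maximum at $\rho\approx0.825$. Our main result,
Theorem~\ref{t:main}, is that the problem of distinguishing
\[
L\in\T_p\qquad\mbox{from}\qquad
\dist(L,\T_p):=\min_{\Lambda\in\T_p}\max_{i,j}|L_{ij}-\lambda_{ij}|>\eps
\]
is \emph{NP-hard for $\eps<\eps_*$ and solvable in polynomial time for $\eps\ge\eps_*$}. The hardness
theorem of \cite{JNS} is the case $\eps=0$.

For small coefficients, relative errors are more informative than absolute ones.
Theorem~\ref{t:relative} shows that the problem stays NP-hard if every entry may be off by a factor
$p^{1-\gamma}$, whereas the factor $p-1$ can always be achieved. We also strengthen the metric side of
\cite{JNS}. Spectral distances of max-stable vectors are exactly the $\ell_1$-embeddable semi-metrics,
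and by Theorem~\ref{t:l1} it is NP-hard to recognize them even up to an arbitrary constant distortion.

Hardness of \emph{optimization} over cuts is well understood, given the hardness of unique games
\cite{KKMO,CKKRS,KV}, and we use the long code test from these works. A \emph{membership} problem poses
two further difficulties. First, the reduction must write down all entries of an exactly realizable
matrix without knowing a satisfying assignment. We achieve this by randomizing the assignment so that
its low-order marginals can be computed in advance. This idea comes from zero-knowledge proofs
\cite{DFKNS,KPT,GOS}. It was used for the chromatic number in \cite{FK} and for a quantum marginal
problem in \cite{BG}. Second, the coefficients of a max-stable model have no dimension-free bound on their
total mass, so a matrix might be realized by many small exceedance sets, none of which encodes a
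global solution. We glue such sets together by means of the model's own Fr\'echet variables.

The hardness part of Theorem~\ref{t:main} and Theorem~\ref{t:l1} rest on the proof of Khot's Unique Games
Conjecture \cite{Khot} in the preprint \cite{OAI}. We need slightly more than its headline statement.
The precise input is Theorem~\ref{t:UG}, and Remark~\ref{r:UG} explains the difference.
Theorem~\ref{t:relative}, and the hardness for some fixed $\eps>0$ in Proposition~\ref{p:classical},
do not use that preprint.

\emph{The material is arranged in four further sections.} Section~\ref{sec:gauss} approximates
correlation matrices by TD matrices. Section~\ref{sec:sim} constructs hard constraint systems with
computable marginals, and Section~\ref{sec:ug} turns unique games into matrices.
Section~\ref{sec:NP} contains the complexity theorems. Three technical lemmas are proved in
Appendix~\ref{sec:proofs}.

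\section{Tail-dependence matrices and Gaussian exceedance sets}\label{sec:gauss}

We first recall the description of $\T_p$ by exceedance sets, and then apply it to the exceedances of a
Gaussian vector over a fixed finite level.

\subsection{Tawn-Molchanov coefficients}

By a \emph{candidate} we mean a symmetric matrix with entries in $[0,1]$ and unit diagonal. A candidate
$\Lambda$ belongs to $\T_p$ if and only if
\begin{equation}\label{e:TM}
\lambda_{ij}=\sum_{J\subset[p]}\beta(J)1_J(i)1_J(j),\qquad i,j\in[p]:=\{1,\dots,p\},
\end{equation}
for some $\beta(J)\ge0$; see \cite[Theorem 3.3]{EHW} and \cite[Section 3]{JNS}. It is then realized by
the Tawn-Molchanov model $\bigvee_J\beta(J)1_JZ_J$, where the $Z_J$ are independent standard
$1$-Fr\'echet variables. In particular, TD matrices are positive semi-definite.

\begin{remark}\label{r:fill}
If the right-hand side of \eqref{e:TM} has diagonal entries at most $1$, we can raise them to $1$ by
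increasing the $\beta(\{i\})$, without changing any other entry. Thus, for every random set
$\Theta\subset[p]$, the candidate with off-diagonal entries $\P[i,j\in\Theta]$ is a TD matrix.
\end{remark}

\begin{remark}\label{r:starmatrix}
The \emph{star} of size $p\ge3$ is the candidate with $L_{1j}=1$ for all $j$ and $L_{ij}=0$ for distinct
$i,j\ge2$. By \eqref{e:TM}, every TD matrix satisfies $\lambda_{12}+\lambda_{13}-\lambda_{23}\le1$. Hence
the star has distance at least $1/3$ from $\T_p$. Moreover, a TD matrix which vanishes wherever the star
does has $\sum_{j\ge2}\lambda_{1j}\le1$, so that $\lambda_{1j}\le1/(p-1)$ for some $j$.
\end{remark}

\subsection{Approximation of correlation matrices}

The following facts are proved in Appendix~\ref{sec:proofs}. Part (ii) will show that nothing is gained by
mixing exceedance sets of different sizes.

\begin{lemma}\label{l:gauss}
Let $\rho\in(0,1)$ and $\kappa:=\sqrt{(1-\rho)/(1+\rho)}$.
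\begin{itemize}
\item[(i)] We have $m-\Gamma_\rho(m)\ge\kappa\,m(1-m)$ for all $m\in[0,1]$.
\item[(ii)] For every $\delta\in(0,1/2)$ there is a $b>0$ such that
\[
\Gamma_\rho(m)\le\frac{\Gamma_\rho(\delta)}{\delta}\,m+b\,(m^2-\delta m)\qquad\mbox{for all }m\in[0,1].
\]
\item[(iii)] Equation \eqref{e:star} has exactly one solution in $(0,1/2)$. It satisfies $\eps_*\le1/4$,
and the maximum in \eqref{e:star} is attained in $(0,1)$.
\end{itemize}
\end{lemma}

The next result applies the Gaussian rounding familiar from semi-definite programming \cite{GW,KMS}.

\begin{prop}\label{p:round}
Every positive semi-definite candidate $L$ satisfies $\dist(L,\T_p)\le\eps_*$.
\end{prop}

\begin{proof}
Let $G$ be a centered Gaussian vector with covariance matrix $L$. Put
$\Theta:=\{i:G_i\ge-\Phi^{-1}(\eps_*)\}$ and $\beta(J):=\P[\Theta=J]/\eps_*$. Then \eqref{e:TM} defines a
TD matrix with $\lambda_{ij}=g(L_{ij})$, where $g(\rho):=\Gamma_\rho(\eps_*)/\eps_*$. By \eqref{e:star},
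$g(\rho)\ge\rho-\eps_*$. By Mehler's formula, $g$ is a power series with non-negative coefficients and
hence convex on $[0,1]$. As $g(0)=\eps_*$ and $g(1)=1$, we also have $g(\rho)\le\rho+\eps_*$.
\end{proof}

\section{Constraint systems with computable marginals}\label{sec:sim}

In this section we arrange for three hard problems to have random solutions whose low-order marginals
are known to the reduction.

A \emph{constraint system} $\mathcal G$ consists of variables $v$ with finite label sets $\Sigma_v$ and a
list of constraints with rational weights summing to one. The value of a labeling is the total weight of
the constraints it satisfies, and $\val(\mathcal G)$ is the largest value of a labeling. In a
\emph{projection game} the variables form two classes, and each constraint $(w,u,\pi)$ demands
$\sigma(u)=\pi(\sigma(w))$, where $w$ is in the first class, $u$ is in the second, and
$\pi:\Sigma_w\to\Sigma_u$. A \emph{unique game} is a projection game in which all label sets equal some
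$[R]$ and all the maps $\pi$ are permutations.

\begin{definition}\label{d:sim}
Consider a deterministic polynomial-time algorithm which maps a 3SAT formula $\varphi$ to a constraint
system $\mathcal G$ and, for each $t$-tuple of (not necessarily distinct) variables, a probability table
$\mu_{v_1\dots v_t}$ on $\Sigma_{v_1}\times\dots\times\Sigma_{v_t}$. Suppose that the label sets, the arities
of the constraints and a common denominator of the tables are bounded independently of $\varphi$. We call
it a \emph{$t$-simulatable reduction with completeness $c$ and soundness $s$} if the following hold.
\begin{itemize}
\item[(i)] If $\varphi$ is satisfiable, there is a random labeling $\sigma$, always of value at least $c$,
such that $(\sigma(v_1),\dots,\sigma(v_t))$ has the law $\mu_{v_1\dots v_t}$ for all $v_1,\dots,v_t$.
\item[(ii)] If $\varphi$ is unsatisfiable, then $\val(\mathcal G)\le s$.
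\end{itemize}
\end{definition}

\begin{remark}\label{r:local}
Suppose that each label of a second system is a function of at most $t_0$ labels of the first, and that
this function and its arguments can be found in polynomial time. Then the tables for $t$-tuples of the
second system can be computed as images of the tables for $t_0t$-tuples of the first.
\end{remark}

\subsection{Projection games}

We use two classical results. By the PCP theorem \cite{ALMSS}, there is a $\gamma_0>0$ such that, after a
polynomial-time transformation, every clause of $\varphi$ has three distinct variables and, if $\varphi$ is
unsatisfiable, every assignment violates a fraction at least $\gamma_0$ of the clauses. The $r$-fold
\emph{repetition} of a projection game has $r$-tuples of variables from one class as its variables and
$r$-tuples of labels as its labels, and it tests $r$ independent constraints coordinatewise. By Raz's
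theorem \cite{Raz}, if the game has value at most $1-\gamma<1$, then its repetition has value at most
$e^{-ar}$, where $a>0$ depends only on $\gamma$ and the size of the label sets.

\begin{lemma}\label{l:proj}
For all $t\ge1$ and $s>0$ there is a $t$-simulatable reduction to projection games with completeness $1$
and soundness $s$.
\end{lemma}

The masks in the proof are those of Chaum's protocol \cite{Chaum}. The zero-knowledge proofs of \cite{GOS}
withstand many more queries, but their guarantee is a sampling algorithm, whereas we need exact
probabilities.

\begin{proof}
\emph{Step 1: a system of equations.} Let $N:=t+1$. Replace each variable $x$ of $\varphi$ by \emph{shares}
$x^1,\dots,x^N\in\F_2$, which represent the truth value $\sum_ix^i$. Consider a clause $c$ with variables
$x_1,x_2,x_3$. Put $y_j^i:=x_j^i$, except that $y_j^1:=x_j^1+1$ if $x_j$ occurs unnegated. Then $c$ is
satisfied if and only if $\prod_{j=1}^3\sum_iy_j^i=0$. Introduce a \emph{mask}
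$z_{c,\{\alpha,\alpha'\}}\in\F_2$ for each two-element subset of $[N]^3$, and impose the equations
\begin{equation}\label{e:mask}
\sum_{\alpha'\ne\alpha}z_{c,\{\alpha,\alpha'\}}=y_1^{\alpha_1}y_2^{\alpha_2}y_3^{\alpha_3},
\qquad\alpha\in[N]^3.
\end{equation}
The image over $\F_2$ of the incidence matrix of a complete graph consists of the vectors with sum zero.
Hence, for given shares, \eqref{e:mask} can be solved for the masks if and only if $c$ is satisfied. If
$\varphi$ is unsatisfiable, every choice of shares and masks therefore violates a fraction at least
$\gamma_0/N^3$ of all equations.

\emph{Step 2: the marginals.} If $\varphi$ is satisfiable, fix a satisfying assignment. Choose the shares
uniformly among those representing it, and then the masks uniformly among the solutions of \eqref{e:mask}.
Let $S$ be a set of at most $t$ equations. It involves at most $N-1$ shares of each variable, so the shares
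which occur in $S$ are independent and uniform.

Now condition on all shares, and let $S_c\subsetneq[N]^3$ index the equations of $S$ which belong to the
clause $c$. Choose any values for the masks of $c$ meeting $S_c$ that solve these equations. What remains
of \eqref{e:mask} is a system of the same kind on the non-empty set $[N]^3\setminus S_c$, and its right-hand
sides sum to zero. It is solvable, and the number of its solutions does not depend on the choice made.
So the masks which occur in $S$ are conditionally uniform among the solutions of $S$.

The joint law of the unknowns in $S$ is thus obtained by drawing its shares uniformly, and then its masks
uniformly subject to $S$. This description does not involve the assignment. It makes sense for
unsatisfiable $\varphi$ too, since a proper subsystem of \eqref{e:mask} is always solvable, and it involves
a bounded number of bits.

\emph{Step 3: the game.} Choose a uniform equation and one of its $N^3+2$ unknowns uniformly. The equation
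is labeled by one of its solutions and the unknown by a bit, and the constraint is that the two agree. The
labels of any $t$ variables of this game are determined by the unknowns of at most $t$ equations. By
Steps 1 and 2, we have a $t$-simulatable reduction with completeness $1$ and soundness
$1-\gamma_0/(N^3(N^3+2))$.

Finally, pass to the $r$-fold repetition, with a constant $r$ which brings the soundness below $s$. In the
satisfiable case, label $(v_1,\dots,v_r)$ by $(\sigma_1(v_1),\dots,\sigma_r(v_r))$, where the $\sigma_j$ are
\emph{independent} copies of the random labeling above. All constraints hold. Any $t$ new labels involve
at most $t$ labels of each copy, so their law is a product of $r$ known tables.
\end{proof}

The independence in the last step is essential. The number $r$ grows with $t$, but repetition does not
lower the order of the known marginals.

\subsection{Parity checks and unique games}

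Applying the tests of H{\aa}stad \cite{Has} and Samorodnitsky and Trevisan \cite{SamT} to these games gives
the next lemma. A proof, following \cite{HW}, is in Appendix~\ref{sec:proofs}.

\begin{lemma}\label{l:parity}
For all $t,k\ge1$ and $\xi\in(0,1/2)$ there is a $t$-simulatable reduction with completeness $1-\xi$ and
soundness $2^{-k^2}+\xi$ in which each constraint involves at most $k^2+2k$ binary variables and is
satisfied by at most $4^k$ assignments to them. For $k=1$, each constraint is a parity equation in three
distinct variables.
\end{lemma}

We use the Unique Games Theorem in the following form.

\begin{theorem}[\cite{OAI}, local form]\label{t:UG}
For every $\eta\in(0,1/2)$ there are $\xi\in(0,1/2)$, integers $R$ and $t_0$, and a deterministic
polynomial-time map from weighted systems $\mathcal E$ of parity equations in three distinct variables to
unique games $\mathcal U$ with label set $[R]$, such that:
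\begin{itemize}
\item[(i)] If $\val(\mathcal E)\le1/2+\xi$, then $\val(\mathcal U)\le\eta$.
\item[(ii)] Each assignment $z$ of value at least $1-\xi$ yields a labeling $\sigma_z$ of value at least
$1-\eta$.
\item[(iii)] Each label $\sigma_z(v)$ is a function of at most $t_0$ bits of $z$. This function and its
arguments can be found from $\mathcal E$ and $v$ in polynomial time.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:UG}
Theorem 1.1 of \cite{OAI} is stated as a reduction from 3SAT and does not mention (iii). The form above is
read off from the construction; see \cite[Section 1.4]{OAI}. That construction starts from a weighted
parity system with H{\aa}stad's gap, and (i) and (ii) are its soundness and completeness, which we do not
reprove.

Property (iii) is seen as follows. A vertex of the first game built there is represented by a \emph{key}.
The key describes an affine map $P$ on the solutions of a fixed number $n$ of equations, and records the
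equations and variables on which $P$ depends. The label is $C(P(z))$, for a fixed map $C$. If $z$ violates a
recorded equation, a default label can be used, since completeness counts only tuples of satisfied
equations. So a label depends on at most $3n$ bits of $z$. Three steps follow. Rounding the weights does
not affect labels. Subdividing the edges creates vertices whose labels are propagated from an endpoint.
A fixed number $r$ of parallel repetitions forms $r$-tuples of labels. Hence $t_0=3nr$ suffices.
\end{remark}

\begin{cor}\label{c:UG}
For every $\eta\in(0,1/2)$ there is a $2$-simulatable reduction to unique games with completeness $1-\eta$
and soundness $\eta$.
\end{cor}

\begin{proof}
Take $\xi$ and $t_0$ from Theorem~\ref{t:UG}. Apply Lemma~\ref{l:parity} with $k=1$ and $t=2t_0$, then the
map of Theorem~\ref{t:UG}, and use Remark~\ref{r:local}.
\end{proof}

\section{Tail-dependence via unique games}\label{sec:ug}

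We now attach a candidate to the game of Corollary~\ref{c:UG}. It is a TD matrix if the formula is
satisfiable. Otherwise, no Tawn-Molchanov model does noticeably better on it than Gaussian exceedance sets.

\subsection{The candidate matrix}\label{sec:matrix}

Let $V$ be the set of variables of the game. We write its constraints as $e=(u,v,\pi)$, meaning
$\sigma(v)=\pi(\sigma(u))$, and $\E_e$ for the weighted average over them. If $\varphi$ is satisfiable, then
\begin{equation}\label{e:checks}
\mu_{uv}(a,b)=\mu_{vu}(b,a),\qquad\sum_a\mu_{vv}(a,a)=1,\qquad\E_e\sum_a\mu_{uv}(a,\pi(a))\ge1-\eta,
\end{equation}
the first two for all $u,v,a,b$. Our reductions verify \eqref{e:checks} and otherwise \emph{reject}, that
is, output a fixed negative instance of the target problem. So we assume \eqref{e:checks} from now on.

Fix an integer $q\ge2$. On the index set $V\times[q]^R$, of size $p=|V|q^R$, define the candidate
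\begin{equation}\label{e:L}
L_{(u,x),(v,y)}:=\sum_{a,b\in[R]}\mu_{uv}(a,b)\,1_{\{x_a=y_b\}}.
\end{equation}

\begin{lemma}\label{l:complete}
If $\varphi$ is satisfiable, then $L\in\T_p$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the random labeling of Definition~\ref{d:sim} and put $Y_{(v,x)}:=x_{\sigma(v)}$. Then
$L_{ij}=\P[Y_i=Y_j]$, which is \eqref{e:TM} with $\beta(J):=\sum_{c\in[q]}\P[\{i:Y_i=c\}=J]$.
\end{proof}

For unsatisfiable $\varphi$ only two kinds of averages of $L$ matter. First, for each $v$ and independent
uniform $x,y\in[q]^R$, \eqref{e:checks} gives
\begin{equation}\label{e:far}
\E\,L_{(v,x),(v,y)}=1/q.
\end{equation}
Second, fix $\rho\in(0,1)$. Draw a constraint $e=(u,v,\pi)$ and a uniform $x$. Independently for each $a$,
let $y_{\pi(a)}$ equal $x_a$ with probability $\rho$, and otherwise a fresh uniform symbol. The random
indices $I:=(u,x)$ and $I':=(v,y)$ satisfy, again by \eqref{e:checks},
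\begin{equation}\label{e:near}
\E\,L_{II'}\ge\rho(1-\eta)\ge\rho-\eta.
\end{equation}

\subsection{A bound for arbitrary Tawn-Molchanov coefficients}

Equip $[q]^R$ with the uniform law, and let $f=\sum_{S\subset[R]}f_S$ be the Hoeffding decomposition of a
function $f:[q]^R\to\{0,1\}$. The positive semi-definite operator $T_\rho f:=\sum_S\rho^{|S|}f_S$ averages
$f$ over the resampling of each coordinate with probability $1-\rho$. For $h\ge1$ and $\tau>0$ put
\[
\Inf_a^{\le h}(f):=\sum_{S\ni a,\ |S|\le h}\|f_S\|_2^2,\qquad
\mathcal I(f):=\{a\in[R]:\Inf_a^{\le h}(f)\ge\tau\}.
\]
Each of these influences is at most $\Var f$, and their sum is at most $h$. Therefore
\begin{equation}\label{e:inf}
|\mathcal I(f)|\le h/\tau,\qquad\mbox{and}\qquad\Var f\ge\tau\ \mbox{ if }\ \mathcal I(f)\ne\emptyset.
\end{equation}
We need the Majority Is Stablest theorem \cite{MOO,DMR} with an error proportional to the variance. This
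version is derived in Appendix~\ref{sec:proofs}.

\begin{lemma}\label{l:stable}
Let $q\ge2$, $\rho\in(0,1)$ and $\zeta>0$, and put $\psi(m):=\Gamma_\rho(m)+\zeta m(1-m)$. There are $h$ and
$\tau$ such that, for all $R$ and all $f,g:[q]^R\to\{0,1\}$ with $\mathcal I(f)\cap\mathcal I(g)=\emptyset$,
\[
\langle f,T_\rho g\rangle\le\tfrac12\big(\psi(\E f)+\psi(\E g)\big).
\]
\end{lemma}

For $J\subset V\times[q]^R$ write $f_v^J(x):=1_J(v,x)$ and $m_v^J:=\E f_v^J$. Let $w$ denote a uniformly
chosen endpoint of a random constraint.

\begin{prop}\label{p:sound}
For all $q\ge2$, $\rho\in(0,1)$ and $\zeta>0$ there is an $\eta_0>0$, independent of $R$, with the following
property. If the game has value at most $\eta_0$, and if the numbers $\beta(J)\ge0$ satisfy
\begin{equation}\label{e:var}
\sum_J\beta(J)\,m_v^J(1-m_v^J)\le1\qquad\mbox{for all }v\in V,
\end{equation}
then
\[
\E\sum_J\beta(J)1_J(I)1_J(I')\le\E\sum_J\beta(J)\Gamma_\rho(m_w^J)+2\zeta.
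\]
\end{prop}

\begin{proof}
Take $h,\tau$ from Lemma~\ref{l:stable} and put $\eta_0:=\zeta\tau^3/(2h^2)$. We consider only sets with
$\beta(J)>0$, and regard $\beta$ as a measure on them. For a variable $v$ and a constraint $e=(u,v,\pi)$ let
\[
\mathcal A_v:=\{J:\mathcal I(f_v^J)\ne\emptyset\},\qquad
\mathcal B_e:=\{J:\pi(\mathcal I(f_u^J))\cap\mathcal I(f_v^J)\ne\emptyset\}\subset\mathcal A_u\cap\mathcal A_v.
\]
By \eqref{e:inf} and \eqref{e:var}, $\beta(\mathcal A_v)\le1/\tau$.

We build a labeling by correlated sampling (compare \cite{KT}). Let the $Z_J$ be independent standard
$1$-Fr\'echet variables, and let $J_v$ maximize $\beta(J)Z_J$ over $J\in\mathcal A_v$. Given the $Z_J$, label
each $v$ independently by a uniform element of $\mathcal I(f_v^{J_v})$, or arbitrarily if $\mathcal A_v$ is
empty. Consider a constraint $e$ with $\mathcal B_e\ne\emptyset$. Since $1/(\beta(J)Z_J)$ is exponential with
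rate $\beta(J)$, the maximizer over $\mathcal A_u\cup\mathcal A_v$ lies in $\mathcal B_e$ with probability
\[
\frac{\beta(\mathcal B_e)}{\beta(\mathcal A_u\cup\mathcal A_v)}\ge\frac\tau2\,\beta(\mathcal B_e).
\]
In that event $J_u=J_v\in\mathcal B_e$, and by \eqref{e:inf} the constraint holds with conditional probability
at least $(\tau/h)^2$. The expected value of the labeling is at most $\eta_0$, and so
$\E_e\beta(\mathcal B_e)\le\zeta$.

Given $e$, the expectation of $1_J(I)1_J(I')$ is $\langle f_u^J,T_\rho g\rangle$, where $g$ is defined by
$g((y_{\pi(a)})_a)=f_v^J(y)$. We have $\mathcal I(g)=\pi^{-1}(\mathcal I(f_v^J))$. For $J\notin\mathcal B_e$,
Lemma~\ref{l:stable} bounds this expectation by $(\psi(m_u^J)+\psi(m_v^J))/2$. For $J\in\mathcal B_e$ we bound
it by $1$. Summing over $J$ and averaging over $e$ gives
\[
\E\sum_J\beta(J)1_J(I)1_J(I')\le\E\sum_J\beta(J)\psi(m_w^J)+\zeta,
\]
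and the claim follows from \eqref{e:var}.
\end{proof}

\section{Computational complexity of approximate realization}\label{sec:NP}

The problems in this section are promise problems with rational inputs. On inputs which fall under
neither of the two stated cases, any answer is allowed. NP-hardness always refers to deterministic
polynomial-time many-one reductions.

\subsection{Absolute errors}

\begin{framed}
\underline{TDR problem with absolute tolerance $\eps$}
\begin{itemize}
\item Input: A $p\times p$ candidate $L$.
\item Output: ``Yes'' if $L\in\T_p$, and ``no'' if $\dist(L,\T_p)>\eps$.
\end{itemize}
\end{framed}

\begin{theorem}\label{t:main}
Let $\eps_*$ be given by \eqref{e:star}. The TDR problem with absolute tolerance $\eps$ is
\begin{itemize}
\item[(i)] solvable in polynomial time if $\eps\ge\eps_*$;
\item[(ii)] NP-hard if $0\le\eps<\eps_*$, even when the entries of $L$ are restricted to a finite set which
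depends only on $\eps$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Part (i):} Answer ``yes'' if and only if $L$ is positive semi-definite. For a rational matrix this can
be decided in polynomial time. The answer is correct by \eqref{e:TM} and Proposition~\ref{p:round}.

\emph{Part (ii):} Let $\rho\in(0,1)$ attain the maximum in \eqref{e:star}, so that
$\Gamma_\rho(\eps_*)/\eps_*=\rho-\eps_*$. Choose $q$ with $1/q\le\eps_*-\eps$, and put
$\zeta:=(\eps_*-\eps)/4$ and $\eta:=\min(\eta_0,\zeta)$, with $\eta_0$ from Proposition~\ref{p:sound}. Apply
Corollary~\ref{c:UG} and output the matrix \eqref{e:L}, whose entries have a bounded denominator. To reject,
output a star, which is a negative instance since $\eps<1/4$.

If $\varphi$ is satisfiable, then $L\in\T_p$ by Lemma~\ref{l:complete}. Suppose that $\varphi$ is
unsatisfiable, and that some $\Lambda\in\T_p$, with coefficients $\beta$, is entrywise within $\eps$ of $L$.
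Fix $v\in V$. Averaging $\lambda_{(v,x),(v,x)}=1$ over $x$, and $\lambda_{(v,x),(v,y)}$ over independent $x$ and
$y$, we obtain from \eqref{e:far} that
\[
\sum_J\beta(J)\,m_v^J=1\qquad\mbox{and}\qquad\sum_J\beta(J)\,(m_v^J)^2\le\frac1q+\eps\le\eps_*.
\]
In particular, \eqref{e:var} holds. Lemma~\ref{l:gauss} (ii) with $\delta=\eps_*$ gives
\[
\sum_J\beta(J)\Gamma_\rho(m_v^J)\le\rho-\eps_*+b\Big(\sum_J\beta(J)(m_v^J)^2-\eps_*\Big)\le\rho-\eps_*.
\]
Now \eqref{e:near} and Proposition~\ref{p:sound} yield
\[
\rho-\eta-\eps\le\E\,\lambda_{II'}\le\rho-\eps_*+2\zeta.
\]
Hence $4\zeta=\eps_*-\eps\le3\zeta$, a contradiction.
\end{proof}

\begin{remark}
Many necessary conditions for membership in $\T_p$ are known besides positive semi-definiteness, such as
the triangle inequalities; see \cite{FSS}. By Theorem~\ref{t:main}, unless ${\rm P}={\rm NP}$, no collection
of necessary conditions that can be checked in polynomial time lowers the constant in
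Proposition~\ref{p:round} uniformly in $p$.
\end{remark}

A smaller constant tolerance can be reached with Lemma~\ref{l:proj} alone.

\begin{prop}\label{p:classical}
There is an $\eps_0>0$ for which the conclusion of Theorem~\ref{t:main} (ii) holds without appeal to
Theorem~\ref{t:UG}. In particular, the TDR problem is NP-hard in the strong sense.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:proj} with $t=2$ and $s=1/2$. Let $R$ bound the sizes of the label sets, and put
$\eps_0:=1/(7R^2)$. The indices are a symbol $0$ and all pairs $(v,a)$ with $a\in\Sigma_v$. From the tables,
compute the candidate $L$ whose off-diagonal entries in the satisfiable case are $\P[i,j\in\Theta]$, where
$\Theta$ consists of $0$ and all $(v,\sigma(v))$. In that case $L\in\T_p$ by Remark~\ref{r:fill}. Moreover,
$\sum_aL_{0,(v,a)}=1$ for each $v$, and $L_{ij}=0$ whenever $i,j$ are different labels of one variable or
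together violate a constraint. If one of the last two properties fails, output a star.

Suppose that some $\Lambda\in\T_p$ is within $\eps_0$ of $L$. Its coefficients $\beta(J)$ with $J\ni0$ sum to
one, so they define a random set. By Bonferroni's inequality, this set contains a label of a given
variable with probability at least $1-R\eps_0-\binom R2\eps_0\ge1-R^2\eps_0$. It contains a pair violating a
given constraint with probability at most $R^2\eps_0$. Choosing labels from the set whenever possible gives
expected value at least $1-3R^2\eps_0>1/2$. Hence $\varphi$ is satisfiable.
\end{proof}

\subsection{Relative errors}

\begin{framed}
\underline{TDR problem with relative tolerance $K=K(p)$}
\begin{itemize}
\item Input: A $p\times p$ candidate $L$, with $p\ge2$.
\item Output: ``Yes'' if $L\in\T_p$, and ``no'' if there is no $\Lambda\in\T_p$ with
$L_{ij}/K\le\lambda_{ij}\le KL_{ij}$ for all $i,j$.
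\end{itemize}
\end{framed}

\begin{theorem}\label{t:relative}
The TDR problem with relative tolerance $K$
\begin{itemize}
\item[(i)] has no negative instances if $K=p-1$;
\item[(ii)] is NP-hard if $K=p^{1-\gamma}$, for every fixed $\gamma\in(0,1)$.
\end{itemize}
\end{theorem}

The proof adapts the reduction to the clique problem in \cite{FGLSS,Zuc} and does not use
Theorem~\ref{t:UG}. We need Zuckerman's strong dispersers \cite[Theorem 1.9]{Zuc}. For each $\delta>0$ there
is a constant $C$ with the following property. For every fixed $s\in(0,1/2]$ and all large $N=2^n$, one can
construct in time polynomial in $N$ a map $\Dis:[N]\times[D]\to[M]$, with $D\le Cn/\log_2(1/s)$ and
$M\ge N^{1/C}$, such that
\begin{equation}\label{e:dis}
\max_{y\in[D]}|\Dis(X,y)|\ge sM\qquad\mbox{for all }X\subset[N]\mbox{ with }|X|\ge N^\delta.
\end{equation}

\begin{proof}
\emph{Part (i):} Put $\beta(\{i,j\}):=L_{ij}/(p-1)$ for $i\ne j$, and use Remark~\ref{r:fill}.

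\emph{Part (ii):} To reject, we output a star of a fixed size $p$ with $p-1>p^{1-\gamma}$; see
Remark~\ref{r:starmatrix}. Let $\delta:=\gamma/5$, choose $k\ge3$ with $2kC/(k^2-4)\le\delta$, and put
$s:=2^{4-k^2}$. Then $4^{kD}\le N^\delta$. Apply Lemma~\ref{l:parity} with $t=2(k^2+2k)$ and $\xi=2^{-k^2}$.

Delete the constraints which, according to the tables, hold with probability less than $1/2$. For
satisfiable $\varphi$ their weight is at most $2\xi$, so we reject if it exceeds $1/2$. Otherwise,
renormalize the remaining weights. Choose $N$ of polynomial size so that $M$ is at least the number of
constraints. Take $\lfloor2M\omega\rfloor$ copies of each constraint of weight $\omega$. This gives at least
$M$ copies, of which we keep $M$ and number them by $[M]$. Each of the two operations at most doubles a
weight. For unsatisfiable $\varphi$, every labeling therefore satisfies at most $8\cdot2^{-k^2}M<sM$ of these
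constraints.

The indices of our matrix are the tuples $(x,a_1,\dots,a_D)$, where $x\in[N]$ and $a_y$ is a satisfying
assignment to the variables of the constraint $\Dis(x,y)$. Their number is
$p\le N4^{kD}\le N^{1+\delta}$. Say that two indices \emph{conflict} if, for some $y$, their $y$-th assignments
disagree on a common variable. Distinct indices with the same $x$ always conflict.

For satisfiable $\varphi$, let $\sigma_1,\dots,\sigma_D$ be independent copies of the random labeling. Let
$\Theta$ be the set of indices for which $a_y$ agrees with $\sigma_y$ for every $y$. Then $\P[i,j\in\Theta]$ is
a product of $D$ numbers given by the tables. We use these products as the off-diagonal entries of a
candidate $L$, whether or not $\varphi$ is satisfiable. In the satisfiable case $L\in\T_p$ by
Remark~\ref{r:fill}, and $\E|\Theta|\ge N2^{-D}\ge N^{1-\delta}$. Since
$\sum_{i,j}L_{ij}\ge\E|\Theta|^2$, we then have
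\begin{equation}\label{e:rel}
\sum_{i,j}L_{ij}\ge N^{2-2\delta},\qquad\mbox{and}\qquad L_{ij}=0\ \mbox{ whenever $i$ and $j$ conflict.}
\end{equation}
We reject if \eqref{e:rel} fails, and output $L$ otherwise.

Let $\varphi$ be unsatisfiable, and let $\Lambda\in\T_p$ be within a factor $K$ of $L$. Then $\Lambda$ vanishes
on conflicting pairs, so a set $J$ with $\beta(J)>0$ contains no conflict. The first coordinates of its
elements thus form a set $X$ with $|X|=|J|$, and for each $y$ the constraints in $\Dis(X,y)$ can be satisfied
simultaneously. By \eqref{e:dis}, $|J|<N^\delta$. Consequently
\[
\frac{N^{2-2\delta}}K\le\sum_{i,j}\lambda_{ij}=\sum_J\beta(J)|J|^2\le N^\delta\sum_J\beta(J)|J|
=N^\delta p\le N^{1+2\delta}.
\]
Hence $K\ge N^{1-4\delta}>N^{(1+\delta)(1-5\delta)}\ge p^{1-\gamma}$, and $L$ is a negative instance.
\end{proof}

\subsection{Distortion of the spectral distance}

By \cite[Section 4]{JNS}, the spectral distances of simple max-stable vectors are the $\ell_1$-embeddable
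semi-metrics, that is, those of the form
\begin{equation}\label{e:cut}
d'(i,j)=\sum_J\beta(J)\,|1_J(i)-1_J(j)|,\qquad\beta(J)\ge0.
\end{equation}
The \emph{$\ell_1$-distortion} $c_1(d)$ of a semi-metric $d$ is the least $K\ge1$ such that
$d/K\le d'\le d$ for some $d'$ as in \eqref{e:cut}. Deciding whether $c_1(d)=1$ is NP-complete \cite{AD}, and
this is the source of hardness in \cite{JNS}.

\begin{framed}
\underline{Spectral distance realization (SDR) problem with distortion $K$}
\begin{itemize}
\item Input: A metric $d$ on $[p]$.
\item Output: ``Yes'' if $c_1(d)=1$, and ``no'' if $c_1(d)>K$.
\end{itemize}
\end{framed}

\begin{theorem}\label{t:l1}
The SDR problem with distortion $K$ is NP-hard for every constant $K\ge1$.
\end{theorem}

\begin{proof}
Since $\kappa\ge\sqrt{(1-\rho)/2}$, we can fix $\rho\in(1/2,1)$ with $\kappa/(2K)>6(1-\rho)$. Let $q:=2$,
$\zeta:=1-\rho$ and $\eta:=\min(\eta_0,\zeta)$. Apply Corollary~\ref{c:UG} and put $d(i,j):=1-L_{ij}$, with $L$
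from \eqref{e:L}. If $\varphi$ is satisfiable, then $L\in\T_p$, and \eqref{e:TM} shows that $2d$ has the form
\eqref{e:cut}. If \eqref{e:checks} or a triangle inequality fails, we output a fixed metric of distortion
greater than $K$, which exists by \cite{LLR}. Otherwise we output $d$, after identifying points at distance
zero. This does not change $c_1(d)$.

Suppose that $\varphi$ is unsatisfiable and that $d/K\le d'\le d$, with $d'$ as in \eqref{e:cut}. Put
$W_v:=\sum_J\beta(J)m_v^J(1-m_v^J)$. For independent uniform $x$ and $y$, the mean of $d'((v,x),(v,y))$ is
$2W_v$, and that of $d((v,x),(v,y))$ is $1/2$ by \eqref{e:far}. So $1/(4K)\le W_v\le1/4$, and \eqref{e:var}
holds. By \eqref{e:near}, Proposition~\ref{p:sound} and Lemma~\ref{l:gauss} (i),
\begin{align*}
1-\rho+\eta\ge\E\,d'(I,I')
&=2\,\E\sum_J\beta(J)m_w^J-2\,\E\sum_J\beta(J)1_J(I)1_J(I')\\
&\ge2\,\E\sum_J\beta(J)\big(m_w^J-\Gamma_\rho(m_w^J)\big)-4\zeta
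\ \ge\ \frac\kappa{2K}-4\zeta.
\end{align*}
Thus $\kappa/(2K)\le6(1-\rho)$, contrary to the choice of $\rho$.
\end{proof}

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy (1998). Proof verification and the
hardness of approximation problems. \emph{J. ACM} 45.
\bibitem{AD} D.~Avis and M.~Deza (1991). The cut cone, $L^1$ embeddability, complexity, and multicommodity
flows. \emph{Networks} 21.
\bibitem{BG} A.~Broadbent and A.~B.~Grilo (2022). QMA-hardness of consistency of local density matrices with
applications to quantum zero-knowledge. \emph{SIAM J. Comput.} 51.
\bibitem{CFGLL} A.~Caprara, F.~Furini, C.~Gentile, L.~Liberti and A.~Lodi (2026). Hardness of some
optimization problems over correlation polyhedra. arXiv:2605.02896.
\bibitem{Chaum} D.~Chaum (1988). The dining cryptographers problem. \emph{J. Cryptology} 1.
\bibitem{CKKRS} S.~Chawla, R.~Krauthgamer, R.~Kumar, Y.~Rabani and D.~Sivakumar (2006). On the hardness of
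approximating multicut and sparsest-cut. \emph{Comput. Complexity} 15.
\bibitem{CKM} F.~Chierichetti, R.~Kumar and M.~Mahdian (2014). The complexity of LSH feasibility.
\emph{Theoret. Comput. Sci.} 530.
\bibitem{DMR} I.~Dinur, E.~Mossel and O.~Regev (2009). Conditional hardness for approximate coloring.
\emph{SIAM J. Comput.} 39.
\bibitem{DFKNS} C.~Dwork, U.~Feige, J.~Kilian, M.~Naor and S.~Safra (1992). Low communication 2-prover
zero-knowledge proofs for NP. \emph{Proc. CRYPTO}.
\bibitem{EHW} P.~Embrechts, M.~Hofert and R.~Wang (2016). Bernoulli and tail-dependence compatibility.
\emph{Ann. Appl. Probab.} 26.
\bibitem{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra and M.~Szegedy (1996). Interactive proofs and
the hardness of approximating cliques. \emph{J. ACM} 43.
\bibitem{FK} U.~Feige and J.~Kilian (1998). Zero knowledge and the chromatic number.
\emph{J. Comput. System Sci.} 57.
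\bibitem{FSS} U.-R.~Fiebig, K.~Strokorb and M.~Schlather (2017). The realization problem for tail
correlation functions. \emph{Extremes} 20.
\bibitem{GW} M.~Goemans and D.~Williamson (1995). Improved approximation algorithms for maximum cut and
satisfiability problems using semidefinite programming. \emph{J. ACM} 42.
\bibitem{GOS} T.~Gur, J.~O'Connor and N.~Spooner (2024). A zero-knowledge PCP theorem. arXiv:2411.07972.
\bibitem{Has} J.~H{\aa}stad (2001). Some optimal inapproximability results. \emph{J. ACM} 48.
\bibitem{HW} J.~H{\aa}stad and A.~Wigderson (2003). Simple analysis of graph tests for linearity and PCP.
\emph{Random Structures Algorithms} 22.
\bibitem{JNS} A.~Jan{\ss}en, S.~Neblung and S.~Stoev (2022). Tail-dependence, exceedance sets, and metric
embeddings. arXiv:2212.01044.
\bibitem{KMS} D.~Karger, R.~Motwani and M.~Sudan (1998). Approximate graph coloring by semidefinite
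programming. \emph{J. ACM} 45.
\bibitem{Khot} S.~Khot (2002). On the power of unique 2-prover 1-round games. \emph{Proc. STOC}.
\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel and R.~O'Donnell (2007). Optimal inapproximability results for
MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.} 37.
\bibitem{KV} S.~Khot and N.~Vishnoi (2015). The Unique Games Conjecture, integrality gap for cut problems and
embeddability of negative type metrics into $\ell_1$. \emph{J. ACM} 62.
\bibitem{KPT} J.~Kilian, E.~Petrank and G.~Tardos (1997). Probabilistically checkable proofs with zero
knowledge. \emph{Proc. STOC}.
\bibitem{KT} J.~Kleinberg and \'E.~Tardos (2002). Approximation algorithms for classification problems with
pairwise relationships. \emph{J. ACM} 49.
\bibitem{LLR} N.~Linial, E.~London and Y.~Rabinovich (1995). The geometry of graphs and some of its
algorithmic applications. \emph{Combinatorica} 15.
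\bibitem{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz (2010). Noise stability of functions with low
influences: invariance and optimality. \emph{Ann. of Math.} 171.
\bibitem{OD} R.~O'Donnell (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.
\bibitem{OAI} OpenAI (2026). The Unique Games Theorem. Preprint dated 23 September 2026,
\url{https://github.com/openai/math}.
\bibitem{Pit} I.~Pitowsky (1991). Correlation polytopes: their geometry and complexity.
\emph{Math. Programming} 50.
\bibitem{Raz} R.~Raz (1998). A parallel repetition theorem. \emph{SIAM J. Comput.} 27.
\bibitem{SamT} A.~Samorodnitsky and L.~Trevisan (2000). A PCP characterization of NP with optimal amortized
query complexity. \emph{Proc. STOC}.
\bibitem{ST20} N.~D.~Shyamalkumar and S.~Tao (2020). On tail dependence matrices: the realization problem for
parametric families. \emph{Extremes} 23.
\bibitem{Zuc} D.~Zuckerman (2007). Linear degree extractors and the inapproximability of Max Clique and
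Chromatic Number. \emph{Theory Comput.} 3.
\end{thebibliography}

\appendix
\section{Proofs of the auxiliary results}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:gauss}}

\begin{proof}[Proof of Lemma \ref{l:gauss}]
Write $\Gamma=\Gamma_\rho$ and $z=\Phi^{-1}(m)$. Differentiation gives, for $0<m<1$,
\[
\Gamma'(m)=2\,\P[G_2\le z\mid G_1=z]=2\Phi(\kappa z),\qquad\Gamma''(m)=2\kappa\,e^{(1-\kappa^2)z^2/2}.
\]
Thus $\Gamma''\ge2\kappa$, and $\Gamma''$ is symmetric about $1/2$ and strictly decreasing on $(0,1/2]$.
Moreover, $\Gamma$ is continuous on $[0,1]$, with $\Gamma(0)=0$ and
\begin{equation}\label{e:sym}
\Gamma(1-m)=1-2m+\Gamma(m).
\end{equation}

\emph{Part (i):} The function $m-\Gamma(m)-\kappa m(1-m)$ is concave and vanishes at $0$ and $1$.

\emph{Part (ii):} Choose $a$ and $b$ so that $H(m):=am+bm^2-\Gamma(m)$ satisfies $H(\delta)=H'(\delta)=0$.
Then $a=\Gamma(\delta)/\delta-b\delta$, and we must show that $b>0$ and $H\ge0$. Since also $H(0)=0$, two
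applications of Rolle's theorem give an $m_0\in(0,\delta)$ with $2b=\Gamma''(m_0)>0$. Hence $H$ is concave on
$[0,m_0]$ and convex on $[m_0,1-m_0]$. It is non-negative on the second interval because
$H(\delta)=H'(\delta)=0$. It is then non-negative at both ends of the first interval, and so on all of it.
Finally, by \eqref{e:sym},
\[
H(1-m)-H(m)=(a+b-1)(1-2m).
\]
At $m=\delta$ the left-hand side is non-negative, so $a+b\ge1$. Therefore $H(1-m)\ge H(m)\ge0$ for all
$m\le1/2$.

\emph{Part (iii):} Let $\Delta(\delta):=\max_{\rho\in[0,1]}(\rho-\Gamma_\rho(\delta)/\delta)$ for
$\delta\in(0,1/2]$. This function is continuous. It is non-increasing, since each $\Gamma_\rho$, including
$\Gamma_0(m)=m^2$ and $\Gamma_1(m)=m$, is convex and vanishes at $0$. Write $\rho=\cos(\pi u)$ with
$u\in[0,1/2]$. Sheppard's formula reads $1/2-\Gamma_\rho(1/2)=u/2$. Hence
$\Delta(1/2)=\max_u(\cos(\pi u)-1+u)>0$, and $\Delta(\delta)>\delta$ for small $\delta$.

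The function $m-\Gamma_\rho(m)$ is concave and symmetric about $1/2$, so it is at most $u/2$. Together with
$1-\cos(\pi u)\ge4u^2$ on $[0,1/2]$, this gives $\Delta(1/4)\le\max_u(2u-4u^2)=1/4$. The strictly decreasing
function $\Delta(\delta)-\delta$ therefore has exactly one zero $\eps_*$, and $\eps_*\le1/4$. At $\rho=0$ and
$\rho=1$ the expression maximized in \eqref{e:star} equals $-\eps_*$ and $0$, so neither point is a maximizer.
\end{proof}

\subsection{Proofs for Section \ref{sec:sim}}

\begin{proof}[Proof of Lemma \ref{l:parity}]
We may assume that $\xi$ is rational. Put $\theta:=\xi/k^2$ and take the projection game of
Lemma~\ref{l:proj} with soundness $s:=4\theta\xi^2$. A labeling of the new system consists of a function
$A_v:\{\pm1\}^{\Sigma_v}\to\{\pm1\}$ for each variable $v$ of the game, and a further \emph{odd} function
$B_w:\{\pm1\}^{\Sigma_w}\to\{\pm1\}$ for each $w$ in the first class. Oddness is enforced by using one binary
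variable for each pair $\{g,-g\}$.

A constraint is drawn as follows. Draw $u$ as the second variable of a random constraint of the game, and
then $k$ independent constraints $(w_j,u,\pi_j)$ conditionally on $u$. For $i,j\in[k]$ draw, independently,
uniform $f_i\in\{\pm1\}^{\Sigma_u}$ and $g_j\in\{\pm1\}^{\Sigma_{w_j}}$, and
$\nu_{ij}\in\{\pm1\}^{\Sigma_{w_j}}$ with independent entries equal to $-1$ with probability $\theta$. Demand
that
\[
X_{ij}:=A_u(f_i)\,A_{w_j}(g_j)\,B_{w_j}\big(g_j\cdot(f_i\circ\pi_j)\cdot\nu_{ij}\big)=1
\qquad\mbox{for all }i,j\in[k].
\]
The list of these constraints has polynomial size. Each condition $X_{ij}=1$ is a parity equation in three
distinct variables, and in a satisfying assignment the at most $2k$ values of the $A$'s determine those of
the $B$'s.

If $\sigma$ satisfies the whole game, put $A_v(f):=f(\sigma(v))$ and $B_w(g):=g(\sigma(w))$. Then
$X_{ij}=\nu_{ij}(\sigma(w_j))$, so the value is at least $1-k^2\theta=1-\xi$. Each new label depends on one
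label of $\sigma$, and Remark~\ref{r:local} provides the tables.

Now let the game have value at most $s$. The value of any labeling of the new system equals
$2^{-k^2}\sum_{S\subset[k]^2}\E\prod_{(i,j)\in S}X_{ij}$, so it suffices to bound each expectation with
$S\ne\emptyset$ by $\xi$. By symmetry, assume that $(1,1)\in S$. Let $\omega$ consist of $u$, the $f_i$ with
$i\ge2$, and all $w_j,\pi_j,g_j,\nu_{ij}$ with $j\ge2$. Given $u$, it is independent of $(w_1,\pi_1)$. We have
\[
\prod_{(i,j)\in S}X_{ij}=F(f_1)\,G(g_1)\,B_{w_1}\big(g_1\cdot(f_1\circ\pi_1)\cdot\nu_{11}\big),
\]
where the function $F(f_1):=A_u(f_1)\prod_{(i,j)\in S,\,j\ge2}X_{ij}$ is determined by $\omega$, and
$G(g_1):=A_{w_1}(g_1)\prod_{(i,1)\in S,\,i\ge2}X_{i1}$ involves neither $f_1$ nor $\nu_{11}$. Averaging over
$f_1,g_1,\nu_{11}$ and expanding in the Fourier--Walsh basis gives
\[
Q:=\sum_{b\subset\Sigma_{w_1}}\widehat F(b^*)\,\widehat G(b)\,\widehat B_{w_1}(b)\,(1-2\theta)^{|b|},
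\]
where $b^*$ is the set of labels with an odd number of $\pi_1$-preimages in $b$. As $B_{w_1}$ is odd, only sets
$b$ of odd size contribute, and for them $b^*\ne\emptyset$. By the Cauchy--Schwarz inequality, Parseval's
identity for $G$, and $(1-2\theta)^{2n}\le1/(4\theta n)$,
\begin{equation}\label{e:Q}
Q^2\le\frac1{4\theta}\sum_{|b|\ {\rm odd}}\widehat F(b^*)^2\,\widehat B_{w_1}(b)^2\,\frac1{|b|}.
\end{equation}
Label the game at random, independently for all variables. For $w$, draw $b$ with probability
$\widehat B_w(b)^2$ and take a uniform element of $b$. For $u$, draw $\omega$ given $u$, then a set $a$ with
probability $\widehat F(a)^2$, and take an element of $a$, or any label if $a$ is empty. When $a=b^*$, the
constraint between $w$ and $u$ holds with probability at least $1/|b|$. The expectation of the sum in
\eqref{e:Q} is therefore at most $s$, and $|\E Q|\le\sqrt{s/(4\theta)}=\xi$.
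\end{proof}

\subsection{Proofs for Section \ref{sec:ug}}

\begin{proof}[Proof of Lemma \ref{l:stable}]
By hypercontractivity \cite[Chapter 10]{OD}, there is an $r=r(q,\rho)\in(1,2)$ such that
$\|T_{\sqrt\rho}f\|_2\le\|f\|_r$ for all $R$ and all $f$. For $f$ with values in $\{0,1\}$ and mean $m$, this
gives $\langle f,T_\rho f\rangle-m^2\le m^{2/r}$. The left-hand side is unchanged when $f$ is replaced by
$1-f$, and so
\[
\langle f,T_\rho f\rangle-m^2\le\min(m,1-m)^{2/r}\le(2\Var f)^{2/r}.
\]
Since $2/r>1$, there is a $v_0=v_0(q,\rho,\zeta)>0$ such that the last term is at most $\zeta\Var f$ whenever
$\Var f\le v_0$. As $m^2\le\Gamma_\rho(m)$ by Mehler's formula, we then have
$\langle f,T_\rho f\rangle\le\psi(m)$. If both $f$ and $g$ have variance at most $v_0$, the claim follows from
$2\langle f,T_\rho g\rangle\le\langle f,T_\rho f\rangle+\langle g,T_\rho g\rangle$.

Otherwise $\Var f+\Var g>v_0$, and we use \cite[Theorem 3.1]{DMR}. For our operator it states that for all
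$q$, $\rho\in(0,1)$ and $\zeta'>0$ there are $h$ and $\tau$, independent of $R$, such that
\[
\langle f,T_\rho g\rangle\le\P[G_1\le\Phi^{-1}(\E f),\,G_2\le\Phi^{-1}(\E g)]+\zeta'
\]
whenever $f,g:[q]^R\to[0,1]$ satisfy $\min(\Inf_a^{\le h}(f),\Inf_a^{\le h}(g))<\tau$ for all $a$. The Gaussian
noise operator is positive semi-definite, so the probability on the right is at most
$(\Gamma_\rho(\E f)+\Gamma_\rho(\E g))/2$. With $\zeta':=\zeta v_0/2$, the error term is at most
$\zeta(\Var f+\Var g)/2$, which proves the claim.
\end{proof}

\end{document}
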